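# How short can a valid Behrens–Fisher interval be? A partially Bayes perspective

Claude

*Autonomous unpublished manuscript*

## Abstract

Comparing normal means with unknown, unequal variances usually forces a choice between Welch's interval, which can undercover, and a valid but conservative interval. The conservative choices are due to Behrens and Fisher, to Banerjee, and to Hsu and Scheffé. The validity of the first was proved only recently, and whether it can be improved was posed as an open problem. We construct an interval that is valid for any number of groups, all sample sizes and all levels, and that is strictly shorter than all three on every data set. It is the envelope of those linear variance rules that never overcover. We then bound the room for further improvement. With at least $\nu$ degrees of freedom per group, its average length is within $O(\nu^{-2})$ of that of an oracle who knows a smooth prior for the variances and needs to cover only on average. The classical intervals miss this benchmark by order $\nu^{-1}$. With fixed sample sizes and vanishing level, it is asymptotically the shortest valid monotone interval, uniformly in the data. For two groups, a valid closed-form version needs only three $t$ quantiles.

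## 1 Introduction

Many experiments end with a contrast of the means of a few small samples whose variances need not agree. For $k\ge2$ independent normal samples, the data on the contrast $\theta$ reduce to

$$
Z\sim \mathrm N(\theta,\sigma^2),\qquad \sigma^2=\sum_{j=1}^k\sigma_j^2,\qquad S_j^2=\sigma_j^2W_j,\qquad W_j\sim\chi^2_{\nu_j}/\nu_j, \tag{1}
$$

with $Z,W_1,\dots,W_k$ independent. Here $\sigma_j^2>0$ is the contribution of sample $j$ to the variance of $Z$, and $\nu_j\ge1$ is its number of degrees of freedom. A *rule* is a function $h:(0,\infty)^k\to[0,\infty)$, and it yields the interval $Z\pm\sqrt{h(S^2)}$, where $S^2=(S_1^2,\dots,S_k^2)$. Fix $\alpha\in(0,1)$. The rule is *valid* if the interval covers $\theta$ with probability at least $1-\alpha$ for all values of the variances.

The usual choice, due to Welch (1947), is accurate in large samples but is not valid. Three classical rules are valid: those of Behrens and Fisher (Fisher, 1935), Banerjee (1960), and Hsu and Scheffé (Hsu, 1938; Scheffé, 1970). For the first, validity was observed numerically by Robinson (1976) and proved fifty years later by Taraldsen (2026). All three overcover when the variances are comparable. This leads to our question: *how much of their length does validity require?*

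Wang and Liu (2026) pose two open problems in this direction. They conjecture that the optimality of the Hsu–Scheffé interval, which they prove in a restricted class, extends to all prior-free valid procedures. They also ask whether the Bayesian solution, which is the Behrens–Fisher interval, can be improved. Three things make these problems difficult: (i) the classical intervals become exact when one variance dominates (for Hsu–Scheffé, the one with fewest degrees of freedom), so they cannot be shrunk by a constant factor; (ii) an improvement must adapt to variance ratios that are poorly estimated; and (iii) smooth, exactly similar solutions are ruled out (Linnik, 1968), so there is no evident target.

### 1.1 The envelope interval and our contributions

We draw on the analysis of `limma-trend` by Nandy, Ling and Ignatiadis (2026) for the *partially Bayes* viewpoint, in which the variances receive a prior and $\theta$ does not. It supplies our benchmark and the setting of our main lower bound. In that analysis, a misspecified working variance does no harm once the reference distribution is recalibrated to it. Our construction is similar in using deliberately biased working variances $\lambda\cdot S^2=\sum_j\lambda_jS_j^2$.

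Those authors learn the recalibration from thousands of parallel units. We have a single unit, so we calibrate one working variance to each possible variance configuration and take the envelope. Let $F$ be the $\chi^2_1$ distribution function, and put $\Psi(v)=\mathbb E F(v\cdot W)$ for $v\in[0,\infty)^k$.

> **Algorithm 1 (envelope interval).**
> 1. For each $v\in(0,\infty)^k$ with $\Psi(v)=1-\alpha$, compute $\partial_j\Psi(v)=\mathbb E[W_jF'(v\cdot W)]$.
> 2. Form the weights $\lambda_j(v)=v\cdot\nabla\Psi(v)/\partial_j\Psi(v)$.
> 3. Report $Z\pm\sqrt{h^\star(S^2)}$, where $h^\star(s)=\sup_v\lambda(v)\cdot s$.

The envelope interval is valid (Theorem 2) and lies strictly inside all three classical intervals on every data set (Theorem 3). This answers the second question of Wang and Liu affirmatively. It also refutes their conjecture, understood as the claim that no valid interval is everywhere shorter than that of Hsu and Scheffé. Proposition 4 gives valid closed forms.

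Section 4 shows that little more can be gained. The coverage of the envelope is within $O(\nu^{-2})$ of nominal, uniformly in the variances and in $k$ (Theorem 6). Its average length is within $O(\nu^{-2})$ of a partially Bayes oracle (Theorem 8). At the small levels used in multiple testing, it is nearly the pointwise shortest valid monotone interval (Theorem 9). All proofs are in the appendices.

### 1.2 Related work: valid solutions of the Behrens–Fisher problem

The closest work is Taraldsen (2026), which proves the validity of the Behrens–Fisher interval for linear combinations of $k$ means. Theorems 2 and 3 imply that result, but the priority is his. Our contribution is the shorter interval and the matching lower bounds.

Linear rules go back to Banerjee (1960) and McCullough, Gurland and Rosenberg (1960). The concavity of $F$, which we use throughout, also underlies their work and the bound of Mickey and Brown (1966). For unequal $\nu_j$, Banerjee's interval already improves on that of Hsu and Scheffé. For equal $\nu_j$ the two coincide.

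Other valid methods are not contained in the Behrens–Fisher interval. The exact interval of Scheffé (1943) depends on the ordering of the observations. The method of Berger and Boos (1994) spends part of the level on the variance ratio. Elliott, Müller and Watson (2015) construct nearly optimal tests numerically, and our lower bound shares their use of a prior as a Lagrange multiplier.

Expansions of the classical critical values date to Welch (1947) and to Fisher, and the higher-order optimality of Welch's test was studied by Pfanzagl (1974). What is new here is that this accuracy is reached by an exactly valid interval nested inside the classical ones.

Partially Bayes inference is due to Brown (1965) and Cox (1975). Ling, Hong and Ignatiadis (2025) apply it to many parallel Behrens–Fisher problems, with guarantees that are asymptotic in the number of problems.

## 2 Statistical modeling and partially Bayes intervals

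### 2.1 Background on the classical intervals

Write $z$ and $t_m$ for the $1-\alpha/2$ quantiles of the standard normal law and of Student's law with $m$ degrees of freedom. Write $\phi$ and $\Phi$ for the normal density and distribution function. The variable $R=(Z-\theta)^2/\sigma^2$ is $\chi^2_1$ and independent of $W$.

Given a prior $G$ on the variances, the partially Bayes p-value for $\theta=0$ is

$$
\mathbb E_G\big[\,2\Phi(-|Z|/\sigma)\mid S^2\big],
$$

where $Z$ is held at its observed value. If the variances are drawn from $G$, inverting this p-value gives coverage exactly $1-\alpha$ on average.

Under the improper prior $\prod_j d\sigma_j^2/\sigma_j^2$, the posterior of $\sigma_j^2$ is the law of $S_j^2/W_j'$, with $W'$ an independent copy of $W$. This gives the Behrens–Fisher rule (Brown, 1965):

$$
h_{\rm BF}(s)=\text{the }(1-\alpha)\text{ quantile of }R\sum_j s_j/W_j .
$$

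The other two classical rules are

$$
h_{\rm Ba}(s)=\sum_jt_{\nu_j}^2s_j,\qquad h_{\rm HS}(s)=t^2_{\min_j\nu_j}\sum_js_j .
$$

### 2.2 Calibrating a linear working variance

Let $\Gamma$ be the probability simplex in $\mathbb R^k$ and $\Gamma^\circ$ its relative interior. The variance shares $\gamma_j=\sigma_j^2/\sigma^2$ form a point $\gamma\in\Gamma^\circ$. The linear rule $s\mapsto\lambda\cdot s$ has coverage $\Psi(\lambda\circ\gamma)$, where $\circ$ is the coordinatewise product. Define

$$
\Lambda=\{\lambda\in[0,\infty)^k:\ \Psi(\lambda\circ\gamma)\le1-\alpha\ \text{ for all }\gamma\in\Gamma\}. \tag{2}
$$

These are the linear rules that *never overcover*, under any prior on the variances. A typical member undercovers at most configurations. Together, however, they serve every configuration.

**Lemma 1.** *Every vector $\lambda(v)$ in Algorithm 1 belongs to $\Lambda$. For each $\gamma\in\Gamma^\circ$, one of these vectors satisfies $\Psi(\lambda(v)\circ\gamma)=1-\alpha$.*

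The weights have a simple meaning. Up to a common factor, $\partial_j\Psi(v)$ is the mean of $W_j$ given $R-v\cdot W=0$. So $\lambda_j(v)$ corrects $S_j^2$ for its bias on the boundary between coverage and non-coverage.

## 3 The envelope interval

The set $\Lambda$ is closed, and taking $\gamma$ to be a vertex in (2) shows that $\lambda_j\le t_{\nu_j}^2$ on $\Lambda$. We may therefore define

$$
h^\star(s)=\max_{\lambda\in\Lambda}\lambda\cdot s . \tag{3}
$$

Proposition 5 shows that this agrees with Algorithm 1. The function $h^\star$ is continuous, convex, homogeneous of degree one and nondecreasing in each coordinate.

### 3.1 Validity and domination

**Theorem 2.** *For all $k\ge2$, all $\nu_1,\dots,\nu_k\ge1$ and all $\alpha\in(0,1)$, the rule $h^\star$ is valid. The infimum of its coverage over the variances equals $1-\alpha$.*

**Theorem 3.** *For every $s\in(0,\infty)^k$,*

$$
h^\star(s)<h_{\rm BF}(s)\qquad\text{and}\qquad h^\star(s)<h_{\rm Ba}(s)\le h_{\rm HS}(s).
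$$

The envelope test therefore has level $\alpha$ and strictly greater power than each classical test at every alternative. Moreover, every rule above $h^\star$ is valid. An analyst may thus compute all three classical intervals and report the shortest, without any correction.

The largest value of $h^\star(s)/\sum_js_j$ is still $t^2_{\min_j\nu_j}$, approached when the corresponding sample variance dominates. Theorem 3 is thus consistent with the theorems of Wang and Liu (2026) on intervals with a fixed multiplier.

### 3.2 Closed forms and minimality

**Proposition 4.** *For all $k\ge 2$,*

$$
h^\star(s)\le\max_j\Big\{t_{\nu_j}^2s_j+\sum_{i\ne j}t^2_{\nu_i+\nu_j}s_i\Big\}. \tag{4}
$$

*For $k=2$, let $N=\nu_1+\nu_2$ and*

$$
\tau_1=\frac{\nu_1}{N/t_N^2-\nu_2/t_{\nu_2}^2},\qquad \tau_2=\frac{\nu_2}{N/t_N^2-\nu_1/t_{\nu_1}^2}.
$$

*Then $0<\tau_j<t_N^2$ and*

$$
h^\star(s)\le h^\dagger(s):=\max\{t_{\nu_1}^2s_1+\tau_2s_2,\ \ \tau_1s_1+t_{\nu_2}^2s_2\}. \tag{5}
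$$

*The right sides of (4) and (5) are valid rules, and both are strictly below $h_{\rm Ba}$.*

The argument behind Theorem 2 can certify no smaller rule. Call $h$ *linearly certified* if for each $\gamma\in\Gamma^\circ$ there is $\lambda\ge0$ with $\Psi(\lambda\circ\gamma)\ge1-\alpha$ and $\lambda\cdot s\le h(s)$ for all $s$.

**Proposition 5.** *A rule $h$ is linearly certified if and only if $h\ge h^\star$. The output of Algorithm 1 equals (3).*

## 4 Optimality of the envelope interval

### 4.1 Comparison with the partially Bayes oracle

Put

$$
\varepsilon_j=1/\nu_j,\qquad \varepsilon=\max_j\varepsilon_j,\qquad \kappa=(z^2+1)/2,\qquad \omega(\gamma)=\sum_j\varepsilon_j\gamma_j^2 .
$$

Thus $1/\omega(\gamma)$ is the Welch–Satterthwaite degrees of freedom. Below, $C$ and the constants in $O(\cdot)$ depend only on $\alpha$.

**Theorem 6.** *There is $\varepsilon_0>0$, depending only on $\alpha$, such that for $\varepsilon\le\varepsilon_0$ each of the four rules satisfies*

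$$
\mathbb P\big[(Z-\theta)^2\le h(S^2)\big]=1-\alpha+z\phi(z)\,d(\gamma)+O(\varepsilon^2),
$$

$$
\mathbb E\big[\sqrt{h(S^2)}\big]/\sigma=z+\tfrac14z^3\omega(\gamma)+\tfrac12z\,d(\gamma)+O(\varepsilon^2).
$$

*The excess $d$ is zero for $h^\star$. For the other three rules it is*

$$
d_{\rm BF}=2\sum_j\varepsilon_j\gamma_j(1-\gamma_j),\qquad d_{\rm Ba}=\kappa\sum_j\varepsilon_j\gamma_j(1-\gamma_j),\qquad d_{\rm HS}=\kappa\{\varepsilon-\omega(\gamma)\}.
$$

To see whether the remaining term $z^3\omega/4$ is necessary, we give a competitor two advantages. It knows a prior $G$ from which the variances are drawn, and it must cover only on average over $G$.

**Assumption 7.** Under $G$, the vector $(\log\sigma_1^2,\dots,\log\sigma_k^2)$ has a continuously differentiable density $\pi$ with

$$
I(G):=\mathbb E_G\big[\max_j|\partial_j\log\pi|^2\big]<\infty .
$$

The competitor may be any confidence set $Z+\mathcal K(S^2,U)$. Here $\mathcal K$ is a jointly measurable set-valued map, and $U$ is independent of $Z$, $S^2$ and the variances. This class contains all translation-equivariant procedures based on the raw samples, including Scheffé's exact interval and the oracle partially Bayes interval. Let $\ell$ be half the Lebesgue measure of $\mathcal K$.

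**Theorem 8.** *Let $G$ satisfy Assumption 7, and suppose that the competitor has $G$-average coverage at least $1-\alpha$. Then, for all $k$ and all $\nu_j\ge1$,*

$$
\mathbb E_G[\ell/\sigma]\ \ge\ z+\tfrac14z^3\,\mathbb E_G\,\omega(\gamma)-C\{1+I(G)\}\varepsilon^2 . \tag{6}
$$

*Consequently,*

$$
\mathbb E_G\big[\sqrt{h^\star(S^2)}/\sigma\big]\le\mathbb E_G[\ell/\sigma]+C\{1+I(G)\}\varepsilon^2 .
$$

Every valid equivariant procedure is such a competitor, for every $G$. The single rule $h^\star$ is therefore optimal up to $O(\varepsilon^2)$ under each fixed smooth prior. The classical rules exceed the optimum by $z\,\mathbb E_Gd/2+O(\varepsilon^2)$, which has order $\varepsilon$ when the $\nu_j$ are comparable.

For the `limma` prior with $\kappa_0$ prior degrees of freedom in each coordinate, $I(G)\le k\kappa_0/2$. For fixed $k$, knowledge of that prior can thus change the $\varepsilon$ term only if $\kappa_0$ is of order $1/\varepsilon$ or larger.

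### 4.2 Few replicates and small levels

Call a rule *monotone* if it is homogeneous of degree one and nondecreasing in each coordinate. In words, it does not depend on the unit of measurement, and a larger sample variance never shortens the interval. All four rules above are monotone. Let

$$
\rho_\alpha=\max_{i\ne j}\ t^2_{\nu_i+\nu_j}/t^2_{\nu_i}.
$$

**Theorem 9.** *Every valid monotone rule $h$ satisfies $h(s)\ge\max_jt_{\nu_j}^2s_j$. Moreover, for all $s\in(0,\infty)^k$,*

$$
h^\star(s)\le\{1+(k-1)\rho_\alpha\}\max_jt_{\nu_j}^2s_j\le\{1+(k-1)\rho_\alpha\}\,h(s).
$$

*For fixed $\nu_1,\dots,\nu_k$, we have $\rho_\alpha\to0$ as $\alpha\to0$.*

The classical rules lack this property. Take all $\nu_j=\nu$ and all $s_j$ equal. Then $h_{\rm Ba}=h_{\rm HS}$ is $k$ times the lower bound, and the ratio for $h_{\rm BF}$ tends to $k^{2/\nu}$ (Appendix C).

## 5 Numerical illustration

Table 1 takes $k=2$, $\nu_1=\nu_2=\nu$ and $s_1=s_2$, and reports the multiplier $\sqrt{h(s)/(s_1+s_2)}$. The entries are evaluated from standard $t$ quantiles, without simulation. The envelope multiplier lies between the lower bound of Theorem 9 and the closed form (5). Welch's rule is shown for reference only, since it has no validity guarantee and need not be monotone.

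**Table 1.** Multipliers of the estimated standard error.

| $\alpha$ | $\nu$ | Hsu–Scheffé, Banerjee | Closed form $h^\dagger$ | Monotone lower bound | Welch |
|---|---|---|---|---|---|
| 0.05 | 1 | 12.71 | 9.25 | 8.98 | 4.30 |
| 0.05 | 2 | 4.30 | 3.42 | 3.04 | 2.78 |
| 0.05 | 4 | 2.78 | 2.43 | 1.96 | 2.31 |
| 0.05 | 9 | 2.26 | 2.12 | 1.60 | 2.10 |
| 0.001 | 2 | 31.60 | 22.77 | 22.34 | 8.61 |
| 0.001 | 4 | 8.61 | 6.69 | 6.09 | 5.04 |
| 0.001 | 9 | 4.78 | 4.15 | 3.38 | 3.92 |

With three observations per group and $\alpha=0.001$, the closed form is 28% shorter than the Hsu–Scheffé interval and within 2% of every valid monotone interval's lower bound. With ten per group and $\alpha=0.05$, it is about 1% longer than Welch's. For $\nu=1$ and $\alpha=0.05$, the Behrens–Fisher multiplier is exactly $\sqrt2\,t_1=17.97$, nearly twice the closed form.

## 6 Multiple testing and scope of the guarantees

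The set $\Lambda$ shrinks as $\alpha$ grows. Hence

$$
P^\star=\inf\{\alpha:Z^2>h^\star_\alpha(S^2)\},\qquad \inf\emptyset=1,
$$

is a valid p-value for $\theta=0$, and it never exceeds any of the three classical p-values. Across independent units, the procedure of Benjamini and Hochberg (1995) applied to $P^\star$ controls the false discovery rate in finite samples. It also makes every discovery that it would make with a classical p-value.

Theorem 9 limits what monotone tests can achieve one unit at a time. Larger gains at small levels require giving up monotonicity or sharing information across units, as in Ling, Hong and Ignatiadis (2025).

All results assume model (1). Optimality holds up to the errors stated in Theorems 8 and 9, and we do not claim that $h^\star$ is exactly admissible.

## References

- Banerjee, S. K. (1960). Approximate confidence interval for linear functions of means of $k$ populations when the population variances are not equal. *Sankhyā* 22.
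- Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate. *J. R. Stat. Soc. B* 57.
- Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. *J. Amer. Statist. Assoc.* 89.
- Brown, M. B. (1965). *A secondarily Bayes approach to the two-means problem.* PhD thesis, Princeton University.
- Cox, D. R. (1975). A note on partially Bayes inference and the linear model. *Biometrika* 62.
- Elliott, G., Müller, U. K. and Watson, M. W. (2015). Nearly optimal tests when a nuisance parameter is present under the null hypothesis. *Econometrica* 83.
- Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II. Wiley.
- Fisher, R. A. (1935). The fiducial argument in statistical inference. *Ann. Eugenics* 6.
- Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality. *Bernoulli* 1.
- Hsu, P. L. (1938). Contribution to the theory of Student's $t$-test as applied to the problem of two samples. *Statist. Res. Mem.* 2.
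- Ling, W., Hong, W. and Ignatiadis, N. (2025). Empirical partially Bayes two sample testing. arXiv:2510.00432.
- Linnik, Yu. V. (1968). *Statistical Problems with Nuisance Parameters.* American Mathematical Society.
- McCullough, R. S., Gurland, J. and Rosenberg, L. (1960). Small sample behaviour of certain tests of the hypothesis of equal means under variance heterogeneity. *Biometrika* 47.
- Mickey, M. R. and Brown, M. B. (1966). Bounds on the distribution functions of the Behrens–Fisher statistic. *Ann. Math. Statist.* 37.
- Nandy, S., Ling, W. and Ignatiadis, N. (2026). How does limma-trend work? An empirical partially Bayes perspective. arXiv:2605.21304.
- Pfanzagl, J. (1974). On the Behrens–Fisher problem. *Biometrika* 61.
- Robinson, G. K. (1976). Properties of Student's $t$ and of the Behrens–Fisher solution to the two means problem. *Ann. Statist.* 4.
- Scheffé, H. (1943). On solutions of the Behrens–Fisher problem, based on the $t$-distribution. *Ann. Math. Statist.* 14.
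- Scheffé, H. (1970). Practical solutions of the Behrens–Fisher problem. *J. Amer. Statist. Assoc.* 65.
- Taraldsen, G. (2026). Validity of the Behrens–Fisher solution. arXiv:2611.06987.
- Wang, X. and Liu, C. (2026). Revisiting the Behrens–Fisher problem: validity-first optimality. arXiv:2606.07847.
- Welch, B. L. (1947). The generalization of Student's problem when several different population variances are involved. *Biometrika* 34.

## A Proofs of results in Sections 2 and 3

The density $F'(x)=e^{-x/2}/\sqrt{2\pi x}$ is positive and decreasing. So $\Psi$ is continuous, concave and strictly increasing in each coordinate, with $\Psi(0)=0$.

The bound $W_jF'(v\cdot W)\le\sqrt{W_j/(2\pi v_j)}$ and dominated convergence show that $\Psi$ is continuously differentiable on $(0,\infty)^k$, with positive partial derivatives. We also use the standard fact that $t_m$ is strictly decreasing in $m$.

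### A.1 Proof of Lemma 1

Let $v>0$ satisfy $\Psi(v)=1-\alpha$, and put $m=v\cdot\nabla\Psi(v)$. Then $\lambda_j(v)\,\partial_j\Psi(v)=m$ for all $j$. For any $\gamma'\in\Gamma$, concavity gives

$$
\Psi(\lambda(v)\circ\gamma')\le\Psi(v)+\nabla\Psi(v)\cdot(\lambda(v)\circ\gamma'-v)=\Psi(v)+m-m=1-\alpha .
$$

Hence $\lambda(v)\in\Lambda$.

Now fix $\gamma\in\Gamma^\circ$, and maximize $\prod_jv_j^{\gamma_j}$ over $\{v\ge0:\Psi(v)\le1-\alpha\}$. This set is compact, because $v_j\le t_{\nu_j}^2$ on it, and it contains strictly positive vectors. So a maximizer $v$ exists and is strictly positive. It satisfies $\Psi(v)=1-\alpha$, since otherwise it could be scaled up.

By the Lagrange condition, $\gamma_j$ is proportional to $v_j\partial_j\Psi(v)$. As $\sum_j\gamma_j=1$, we get $\gamma_j=v_j\partial_j\Psi(v)/m=v_j/\lambda_j(v)$. Thus $\lambda(v)\circ\gamma=v$, as required. ∎

### A.2 Proof of Theorem 2

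Let $\gamma$ be the true vector of shares, and take $\lambda\in\Lambda$ from Lemma 1. Since $h^\star(S^2)\ge\lambda\cdot S^2=\sigma^2(\lambda\circ\gamma)\cdot W$,

$$
\mathbb P\big[(Z-\theta)^2\le h^\star(S^2)\big]\ge\mathbb P\big[R\le(\lambda\circ\gamma)\cdot W\big]=1-\alpha .
$$

The coverage equals $\mathbb EF(h^\star(\gamma\circ W))$, which is continuous on $\Gamma$. At the $j$th vertex it is at most $\mathbb EF(t_{\nu_j}^2W_j)=1-\alpha$. So its infimum over $\Gamma^\circ$ is $1-\alpha$. ∎

### A.3 Proof of Proposition 4

Let $\lambda\in\Lambda$, and let $J$ be a nonempty set of indices on which $\lambda_j>0$. Put

$$
N_J=\sum_{j\in J}\nu_j,\qquad m=\sum_{j\in J}\frac{\nu_j}{N_J\lambda_j}.
$$

Choose $\gamma_j=\nu_j/(N_Jm\lambda_j)$ on $J$ and $\gamma_j=0$ elsewhere. Then $\gamma\in\Gamma$, and $(\lambda\circ\gamma)\cdot W$ has the law of $\chi^2_{N_J}/(N_Jm)$. So (2) gives $1/m\le t^2_{N_J}$, that is,

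$$
\sum_{j\in J}\frac{\nu_j}{\lambda_j}\ge\frac{N_J}{t^2_{N_J}} . \tag{7}
$$

Let $j$ index a largest coordinate of $\lambda$. For $i\ne j$ with $\lambda_i>0$, apply (7) with $J=\{i,j\}$ to get $\lambda_i\le t^2_{\nu_i+\nu_j}$. Together with $\lambda_j\le t_{\nu_j}^2$, this proves (4).

Let $k=2$. Since $t_N<t_{\nu_j}$, we have $0<\tau_j<t_N^2$. If $\lambda_1\le\tau_1$, then $\lambda\cdot s\le\tau_1s_1+t_{\nu_2}^2s_2$. If $\lambda_1\in[\tau_1,t_{\nu_1}^2]$, then (7) gives

$$
\lambda_2\le b(\lambda_1),\qquad b(x)=\frac{\nu_2}{N/t_N^2-\nu_1/x}.
$$

On this interval $b$ is positive and convex, with $b(\tau_1)=t_{\nu_2}^2$ and $b(t_{\nu_1}^2)=\tau_2$. The convex function $xs_1+b(x)s_2$ is largest at an endpoint, which proves (5).

Validity of both rules follows from Theorem 2. Each linear form in (4) and (5) has all coefficients at most those of $h_{\rm Ba}$, and at least one strictly smaller. ∎

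### A.4 Proof of Theorem 3

The comparison with $h_{\rm Ba}$ follows from (4), and $h_{\rm Ba}\le h_{\rm HS}$ is immediate.

For $h_{\rm BF}$, let $\lambda$ attain the maximum in (3), and put $c=\lambda\cdot s>0$. Define $\gamma'=(\lambda\circ s)/c\in\Gamma$ and $v=\lambda\circ\gamma'$, so that $v_js_j=(\lambda_js_j)^2/c$. By the Cauchy–Schwarz inequality,

$$
(v\cdot W)\sum_j\frac{s_j}{W_j}\ge\Big(\sum_j\sqrt{v_js_j}\Big)^2=c .
$$

Equality requires $v_jW_j^2/s_j$ to be the same for all $j$. Since $k\ge2$ and $v\neq0$, this has probability zero. Therefore

$$
\mathbb P\Big[R\sum_j\frac{s_j}{W_j}\le c\Big]=\mathbb EF\Big(\frac{c}{\sum_js_j/W_j}\Big)<\Psi(\lambda\circ\gamma')\le1-\alpha ,
$$

where the last step uses $\lambda\in\Lambda$. Hence $c<h_{\rm BF}(s)$. ∎

### A.5 Proof of Proposition 5

If $h\ge h^\star$, Lemma 1 provides the certificates.

Conversely, let $h$ be linearly certified. Fix $s>0$ and a strictly positive $\mu\in\Lambda$. Let $\lambda$ be a certificate for $\gamma=(\mu\circ s)/(\mu\cdot s)$. Put

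$$
m=\sum_j\frac{\lambda_j\gamma_j}{\mu_j}=\frac{\lambda\cdot s}{\mu\cdot s}>0,\qquad \gamma_j'=\frac{\lambda_j\gamma_j}{m\mu_j},
$$

so that $\gamma'\in\Gamma$. If $m<1$, then

$$
\Psi(\mu\circ\gamma')=\Psi(\lambda\circ\gamma/m)>\Psi(\lambda\circ\gamma)\ge1-\alpha,
$$

which contradicts $\mu\in\Lambda$. So $h(s)\ge\lambda\cdot s\ge\mu\cdot s$.

Strictly positive vectors are dense in $\Lambda$. Indeed, for $\mu\in\Lambda$ and $0<r<1$, compactness of $\Gamma$ gives $\max_\gamma\Psi(r\mu\circ\gamma)<1-\alpha$. So $r\mu+\delta\mathbf 1\in\Lambda$ for small $\delta>0$. It follows that $h\ge h^\star$.

By Lemma 1, the output of Algorithm 1 is at most (3) and is linearly certified. It therefore equals (3). ∎

## B Proofs of results in Section 4.1

### B.1 Three expansions

**Lemma S1.** *Let $f:(0,\infty)\to\mathbb R$ be smooth, with $|f(a)|\le M(1+a^4)$ and with its first four derivatives bounded by $M$ on $[1/2,2]$. For $w\in\Gamma$, put $A=w\cdot W$ and $Y=\sum_jw_j/W_j$. Then $\mathbb E(A-1)^4=O(\varepsilon^2)$ and*

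$$
\mathbb Ef(A)=f(1)+f''(1)\omega(w)+O(M\varepsilon^2).
$$

*If all $\nu_j\ge9$, then also*

$$
\mathbb Ef(Y)=f(1)+2f'(1)\sum_j\varepsilon_jw_j+f''(1)\omega(w)+O(M\varepsilon^2).
$$

*Proof.* The cubic Taylor polynomial of $f$ at $1$ has error at most $CM(a-1)^4$ for all $a>0$. On $[1/2,2]$ this is Taylor's theorem, and elsewhere it follows from the growth bound.

The variable $W_j$ has mean $1$, variance $2\varepsilon_j$, and third and fourth central moments $O(\varepsilon_j^2)$. For $\nu_j\ge9$ and $r\le4$,

$$
\mathbb EW_j^{-r}=\prod_{i=1}^r(1-2i\varepsilon_j)^{-1}.
$$

So $1/W_j$ has mean $1+2\varepsilon_j+O(\varepsilon_j^2)$, variance $2\varepsilon_j+O(\varepsilon_j^2)$, and third and fourth central moments $O(\varepsilon_j^2)$.

By independence and $\sum_jw_j=1$, both $A-1$ and $Y-1$ have second moment $2\omega(w)+O(\varepsilon^2)$, and third and fourth moments $O(\varepsilon^2)$. Their means are $0$ and $2\sum_j\varepsilon_jw_j+O(\varepsilon^2)$. Take expectations in the Taylor expansion. ∎

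**Lemma S2.** *For $\varepsilon\le\varepsilon_0$ and $s\in\Gamma^\circ$, each of the four rules satisfies $h(s)=z^2\{1+e(s)+O(\varepsilon^2)\}$, where*

$$
e^\star=\kappa\omega(s),\qquad e_{\rm BF}=2\sum_j\varepsilon_js_j+(\kappa-2)\omega(s),\qquad e_{\rm Ba}=\kappa\sum_j\varepsilon_js_j,\qquad e_{\rm HS}=\kappa\varepsilon .
$$

*Proof.* Write $\kappa_x=(x+1)/2$, so that $xF''(x)=-\kappa_xF'(x)$. Apply Lemma S1 to $a\mapsto F(xa)$ and $y\mapsto F(x/y)$. Uniformly in $x\in[z^2/2,2z^2]$ and $w\in\Gamma$,

$$
\Psi(xw)=F(x)-xF'(x)\,\kappa_x\omega(w)+O(\varepsilon^2),
$$

$$
\mathbb EF(x/Y)=F(x)-xF'(x)\Big\{2\sum_j\varepsilon_jw_j+(\kappa_x-2)\omega(w)\Big\}+O(\varepsilon^2).
$$

Let $q(w)$ solve $\Psi(q(w)w)=1-\alpha$. Evaluate the first display at $x=z^2\{1+\kappa\omega(w)\pm M\varepsilon^2\}$, with $M\varepsilon\le1$. The result is

$$
1-\alpha\pm Mz^2F'(z^2)\varepsilon^2+O(\varepsilon^2),
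$$

with a constant that does not depend on $M$. Taking $M$ large, and then $\varepsilon_0$ small, gives

$$
q(w)=z^2\{1+\kappa\omega(w)+O(\varepsilon^2)\}. \tag{8}
$$

The same argument applied to the second display gives $e_{\rm BF}$. At a vertex, (8) gives $t_{\nu_j}^2=z^2\{1+\kappa\varepsilon_j+O(\varepsilon^2)\}$, and hence $e_{\rm Ba}$ and $e_{\rm HS}$.

It remains to treat $h^\star$. Take $\lambda\in\Lambda$ with $c=\lambda\cdot s\ge z^2$, and put $w=(\lambda\circ s)/c\in\Gamma$. Since $\Psi(cw)=\Psi(\lambda\circ s)\le1-\alpha$, we have $c\le q(w)$. Also,

$$
w_j\le s_jt_{\nu_j}^2/z^2\le s_j(1+C\varepsilon).
$$

Hence $\|w-s\|_1=2\sum_j(w_j-s_j)_+=O(\varepsilon)$, and so $\omega(w)=\omega(s)+O(\varepsilon^2)$. By (8),

$$
c\le z^2\{1+\kappa\omega(s)+O(\varepsilon^2)\}.
$$

This bounds $h^\star(s)$ from above, since vectors with $\lambda\cdot s<z^2$ satisfy the bound trivially.

For the lower bound, take $\lambda$ from Lemma 1 with $\gamma=s$. Then $c=q(w)$, and $q(w)\ge z^2$ by Jensen's inequality. The same estimate of $\omega(w)$ applies, which gives the matching bound. ∎

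**Lemma S3.** *Let $h$ be homogeneous of degree one, with $h(s)=z^2\{1+e(s)+O(\varepsilon^2)\}$ on $\Gamma^\circ$. Suppose that $e(s)=\sum_j(a_js_j+b_js_j^2)$ with $|a_j|,|b_j|\le C\varepsilon$. Let $f(a)=F(z^2a)$ or $f(a)=\sqrt a$. Then, for $\varepsilon\le\varepsilon_0$,*

$$
\mathbb Ef\Big(\frac{h(S^2)}{z^2\sigma^2}\Big)=f(1)+f'(1)e(\gamma)+f''(1)\omega(\gamma)+O(\varepsilon^2).
$$

*Proof.* Put $A=\gamma\cdot W$ and $\hat\gamma=(\gamma\circ W)/A$. The argument of $f$ is $A\{1+e(\hat\gamma)+O(\varepsilon^2)\}$. Both choices of $f$ satisfy $|af'(a)|+|a^2f''(a)|\le C(1+\sqrt a)$. By Taylor's theorem, the left side equals

$$
\mathbb Ef(A)+e(\gamma)\,\mathbb E[Af'(A)]+\mathbb E\big[Af'(A)\{e(\hat\gamma)-e(\gamma)\}\big]+O(\varepsilon^2).
$$

By Lemma S1, the first two terms give the stated expansion. We show that the third is $O(\varepsilon^2)$. Define

$$
T=\sum_j(a_j+2b_j\gamma_j)\gamma_j(W_j-A),\qquad Q=\sum_j\gamma_j(W_j-1)^2 .
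$$

Then $\mathbb ET=0$ and $\mathbb EQ\le2\varepsilon$. Moreover, $Q=(A-1)^2+\sum_j\gamma_j(W_j-A)^2$, so $|T|\le C\varepsilon\sqrt Q$. Since $\hat\gamma_j-\gamma_j=\gamma_j(W_j-A)/A$,

$$
e(\hat\gamma)-e(\gamma)=\frac TA+\frac1{A^2}\sum_jb_j\gamma_j^2(W_j-A)^2 .
$$

If $A\in[1/2,2]$, then $|f'(A)-f'(1)|\le C\sqrt Q$, and therefore

$$
\big|Af'(A)\{e(\hat\gamma)-e(\gamma)\}-f'(1)T\big|\le C\varepsilon Q. \tag{9}
$$

Otherwise $Q\ge1/4$. In that case $|Af'(A)|\le CQ$, $|e(\hat\gamma)-e(\gamma)|\le C\varepsilon$ and $|T|\le C\varepsilon Q$, so (9) holds again. Taking expectations in (9) completes the proof. ∎

### B.2 Proof of Theorem 6

By Lemma S2, all four rules satisfy the conditions of Lemma S3. For $h_{\rm HS}$, take $a_j=\kappa\varepsilon$ and $b_j=0$. In each case $d=e-\kappa\omega$.

For coverage, use $f(a)=F(z^2a)$, which has $f(1)=1-\alpha$, $f'(1)=z\phi(z)$ and $f''(1)=-\kappa z\phi(z)$.

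For length, use $f(a)=\sqrt a$, which has $f'(1)=1/2$ and $f''(1)=-1/4$. Then note that $e/2-\omega/4=d/2+z^2\omega/4$. ∎

### B.3 Proof of Theorem 8

All expectations are under $G$. We may assume that $\mathbb E[\ell/\sigma]<\infty$.

**Step 1: removing the coverage constraint.** Among sets of measure $2\ell$, a centered interval has the largest normal probability. So the coverage assumption implies $\mathbb EF(\ell^2/\sigma^2)\ge1-\alpha$. For $y\ge0$, define

$$
g(y)=y-z-\frac{F(y^2)-(1-\alpha)}{2\phi(z)} .
$$

Then $g'(y)=1-\phi(y)/\phi(z)$ and $g''(y)=y\phi(y)/\phi(z)$. Hence $g$ is convex and nonnegative, with $g(z)=g'(z)=0$ and $g''(z)=z$. It follows that

$$
\mathbb E[\ell/\sigma]\ge z+\mathbb Eg(\ell/\sigma). \tag{10}
$$

Let $A=\sum_jS_j^2/\sigma^2=\gamma\cdot W$. Lemma S1, applied conditionally on the variances, gives

$$
\mathbb Eg(z\sqrt A)=\tfrac14z^3\,\mathbb E\omega(\gamma)+O(\varepsilon^2). \tag{11}
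$$

To prove (6), it suffices to show that

$$
\mathbb Eg(\ell/\sigma)\ge\mathbb Eg(z\sqrt A)-C\{1+I(G)\}\varepsilon^2. \tag{12}
$$

**Step 2: the posterior slope is small.** Define

$$
\chi(a)=z\sqrt a\,g'(z\sqrt a),\qquad \eta(a)=\frac{\chi(a)}{a-1}.
$$

Since $\chi(1)=0$, the function $\eta$ is smooth on $(0,\infty)$. Both $\eta(a)$ and $a\eta'(a)$ are $O(\sqrt a)$ near zero and $O(1/\sqrt a)$ near infinity, so both are bounded.

We integrate by parts in the posterior, as in the van Trees inequality (Gill and Levit, 1995). Put $x_j=\log\sigma_j^2$, so that $W_j=S_j^2e^{-x_j}$. The posterior density of $x$ is proportional to

$$
\pi(x)\prod_jW_j^{\nu_j/2}e^{-\nu_jW_j/2}.
$$

The product is bounded with bounded gradient, and its logarithmic derivative in $x_j$ is $\nu_j(W_j-1)/2$. Also, $\int|\partial_j\pi|\le\sqrt{I(G)}<\infty$. So any smooth bounded $f(x)$ with bounded gradient satisfies

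$$
\mathbb E[(W_j-1)f\mid S^2]=-2\varepsilon_j\,\mathbb E[\partial_jf+f\,\partial_j\log\pi\mid S^2].
$$

Apply this to $f_j=\gamma_j\eta(A)$, for which

$$
\partial_jf_j=\gamma_j(1-\gamma_j)\eta(A)-\gamma_j^2A\eta'(A).
$$

Thus $|f_j|+|\partial_jf_j|\le C\gamma_j$. Since $\chi(A)=\sum_j(W_j-1)f_j$, summing over $j$ gives

$$
B:=\big|\mathbb E[\chi(A)\mid S^2]\big|\le C\varepsilon\Big(1+\mathbb E\big[\max_j|\partial_j\log\pi|\ \big|\ S^2\big]\Big).
$$

By Jensen's inequality,

$$
\mathbb EB^2\le C\{1+I(G)\}\varepsilon^2. \tag{13}
$$

**Step 3: convexity.** Write $\ell=z(1+u)(\sum_jS_j^2)^{1/2}$, where $u\ge-1$ is a function of $(S^2,U)$. Then $\ell/\sigma=z\sqrt A(1+u)$. There is $c>0$, depending only on $\alpha$, such that

$$
g(\ell/\sigma)-g(z\sqrt A)-\chi(A)u\ \ge\ c\min(u^2,|u|)\,\mathbf 1\{1/2\le A\le2\}. \tag{14}
$$

To see this, note that the left side is a nonnegative convex function of $u$ that vanishes at zero together with its derivative. For $A\in[1/2,2]$ and $|u|\le1/2$, its second derivative is bounded below by a positive constant. For $|u|>1/2$, convexity then gives linear growth.

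Define the event

$$
\mathcal E=\big\{B\le c/2\big\}\cap\big\{\mathbb P[1/2\le A\le2\mid S^2]\ge1/2\big\},
$$

which depends only on $S^2$. Conditioning on $U$ does not change the posterior. So on $\mathcal E$, (14) gives

$$
\mathbb E\big[g(\ell/\sigma)-g(z\sqrt A)\mid S^2,U\big]\ge-B|u|+\tfrac c2\min(u^2,|u|)\ge-\frac{B^2}{2c}.
$$

On $\mathcal E^c$, we use $g(\ell/\sigma)\ge0$ and $g(z\sqrt A)\le C\{1+(A-1)^4\}$. By Markov's inequality,

$$
\mathbb P(\mathcal E^c)\le4\,\mathbb EB^2/c^2+32\,\mathbb E(A-1)^4 .
$$

Combining the two cases,

$$
\mathbb Eg(\ell/\sigma)-\mathbb Eg(z\sqrt A)\ge-C\{\mathbb EB^2+\mathbb E(A-1)^4\}.
$$

By (13) and Lemma S1, this proves (12). Together with (10) and (11), it proves (6).

For $\varepsilon\le\varepsilon_0$, the final claim follows from (6) and Theorem 6. For $\varepsilon>\varepsilon_0$, it holds after enlarging $C$, because $\mathbb E[\sqrt{h^\star(S^2)}/\sigma]\le t_1\mathbb E\sqrt A\le t_1$. ∎

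## C Proofs of results in Section 4.2

### C.1 Proof of Theorem 9

Let $h$ be valid and monotone, and fix $j$. Let $c_j$ be the limit of $h(s)$ when $s_j=1$ and all other coordinates tend to zero. By monotonicity this limit exists. By monotonicity and homogeneity, $h(s)\ge c_js_j$ for all $s$.

Take $\sigma_j^2=1$ and $\sigma_i^2=\delta$ for $i\ne j$. As $\delta\to0$, we have $h(S^2)/\sigma^2\to c_jW_j$ almost surely. So the coverage tends to $\mathbb EF(c_jW_j)$. Validity forces $c_j\ge t_{\nu_j}^2$, which proves the lower bound.

In (4), each term with $i\ne j$ satisfies $t^2_{\nu_i+\nu_j}s_i\le\rho_\alpha t_{\nu_i}^2s_i$. This proves the upper bound.

Finally, as $\alpha\to0$, the quantile $t_m^2$ is asymptotic to a positive constant times $\alpha^{-2/m}$. Hence $\rho_\alpha\to0$. ∎

### C.2 The classical rules at small levels

Let all $\nu_j=\nu$ and $s=(1,\dots,1)$. The lower bound of Theorem 9 is then $t_\nu^2$, while $h_{\rm Ba}(s)=h_{\rm HS}(s)=kt_\nu^2$.

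Conditioning on $W$ shows that $R\sum_j1/W_j$ has the law of $(T_1+\dots+T_k)^2$, where the $T_j$ are independent Student variables with $\nu$ degrees of freedom. For independent, identically distributed variables with regularly varying tails, the tail of the sum is asymptotic to $k$ times the tail of one term (Feller, 1971, Section VIII.8). The Student tail has index $\nu$, so $h_{\rm BF}(s)/t_\nu^2\to k^{2/\nu}$ as $\alpha\to0$. ∎
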